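# Mach stems of arbitrary amplitude: an exact existence and uniqueness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulombel and Williams constructed steady Mach stems of shallow angle near a weakly stable planar shock. We remove the smallness assumption. For a general equation of state and shocks of any strength, four compatible thermodynamic states carry a Mach stem if and only if two explicit inequalities hold, and the Mach stem is then unique. As the reflected shock vanishes, the inequalities become those of weak stability. We deduce a necessary and sufficient condition for bifurcation from a planar shock, including the limit case left undecided by Coulombel and Williams, and we classify all nearby Mach stems. We also answer their question on varying the normal velocity alone: this is not always possible.

## 1. Setting and results

### 1.1. Definitions

We consider the steady compressible Euler equations in the plane. The internal energy $e(\tau,s)$ is smooth on an open rectangle of $(0,\infty)\times\mathbb R$ and satisfies the assumptions of [CW]:
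$$
p=-e_\tau>0,\quad T=e_s>0,\quad e_{\tau\tau}>0,\quad e_{\tau s}<0,\quad e_{\tau\tau\tau}<0. \tag{H}
$$
Put
$$
h=e+p\tau,\quad c^2=\tau^2e_{\tau\tau},\quad B=\frac{c^2}{\tau},\quad \Gamma=-\frac{\tau e_{\tau s}}{T},\quad g=\frac{\Gamma}{B},\quad \mathcal G=-\frac{\tau e_{\tau\tau\tau}}{2e_{\tau\tau}}.
$$
Then
$$
dh=\tau\,dp+T\,ds,\qquad d\tau=-\frac{\tau}{B}\,dp+gT\,ds. \tag{1}
$$
Two states with the same pressure are joined by an isobaric arc. Along it $\tau,s,h$ increase together, and $d\tau=g\,dh$.

Two thermodynamic states form a *shock pair* $a\to b$, with mass flux $J>0$, if $\tau_b<\tau_a$ and
$$
p_b-p_a=J^2(\tau_a-\tau_b),\quad 2(h_b-h_a)=(p_b-p_a)(\tau_a+\tau_b),\quad \frac{c_a}{\tau_a}<J<\frac{c_b}{\tau_b}. \tag{2}
$$
A steady Lax shock consists of a shock pair, normal velocities $J\tau_a,J\tau_b$, and a common tangential velocity. Requiring $\tau_b<\tau_a$ is no restriction. If (2) held with $\tau_b>\tau_a$, convexity of the two isentropes would give both $s_a>s_b$ and $s_b>s_a$.

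As in [CW], a *Mach stem* is a piecewise constant solution with discontinuities on four rays of polar angles
$$
0<\Theta<\Phi<\Psi<2\pi .
$$
Counterclockwise from the ray of angle $0$, the sectors contain the states $U_0,U_2,U_3,U_1$, where $U_n=(\tau_n,\mathbf u_n,s_n)$ and $\mathbf u_n=(u_n,v_n)$. The rays carry:

- the incident shock $0\to1$, at angle $0$;
- the stem shock $0\to2$, at angle $\Theta$;
- a contact discontinuity, at angle $\Phi$;
- the reflected shock $1\to3$, at angle $\Psi$.

The causality conditions of Majda and Rosales are part of the definition. The velocities $\mathbf u_2,\mathbf u_3$ point away from the origin along the contact, and
$$
t:=\mathbf u_1\cdot(\cos\Psi,\sin\Psi)\ge0 .
$$

A *planar shock* $\underline U=(\underline U_0,\underline U_1)$ is a shock pair $0\to1$ across $\{x_2=0\}$, with flux $j$ and velocities $(\bar u,-j\tau_n)$. We write
$$
M_1=\frac{j\tau_1}{c_1},\qquad \nu=\frac{\tau_0}{\tau_1}-1,\qquad X_1=M_1^2\nu=\frac{p_1-p_0}{B_1},\qquad G_1=\Gamma_1X_1 .
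$$
A Mach stem is *near* $\underline U$ if $U_0$ is near $\underline U_0$ and $U_1,U_2,U_3$ are near $\underline U_1$. Nothing is assumed about its angles.

### 1.2. Previous results

The best result we know on bifurcation from $\underline U$ is [CW, Theorem 3.1], which completes the analysis of Majda and Rosales [MR]. It has two parts.

*Necessity.* If a smooth family of Mach stems, parametrized by $\varepsilon=\pi-\Theta$, bifurcates from $\underline U$, then
$$
\frac1{1+\Gamma_1}\le X_1<\frac{1+M_1}{\Gamma_1} \tag{W}
$$
and $\bar u=-V_\star$. Here $V_\star>0$ is the speed at which the Lopatinskii determinant vanishes. We call equality in (W) the *limit case*; there $V_\star^2=c_1^2-v_1^2$.

*Sufficiency.* If both inequalities in (W) are strict and $\bar u=-V_\star$, such a family exists for small $\varepsilon$. In this family only the tangential velocity of $U_0$ varies.

That theorem does not treat finite amplitudes, uniqueness, or existence in the limit case. A footnote in Step 4 of its proof describes as "open, though likely" that one could vary the normal velocity of $U_0$ instead.

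At finite amplitude, the three-shock equations for a perfect gas have been studied extensively; see [CF, UC]. For general gases, Henderson and Menikoff [HM], Serre [S] and Elling [E] obtained restrictions on triple points, such as the need for a contact discontinuity and the signs of the jumps across it. The idea of arguing kinematically, with almost no use of the equation of state, is taken from [S, E]. Steady patterns with a weak outgoing wave are also discussed by Kuznetsov [K]. The results in [C, CDY] perturb a Mach configuration that is assumed to be given. We know of no earlier necessary and sufficient existence criterion at finite amplitude for a general gas.

### 1.3. New results

Call four thermodynamic states *compatible* if $0\to1$, $1\to3$ and $0\to2$ are shock pairs and $p_2=p_3$. Denote the three fluxes by $j,k,l$, respectively, and put
$$
P=p_1-p_0,\qquad D=p_2-p_1,\qquad \Pi=P+D .
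$$
The Lax inequalities give $j<c_1/\tau_1<k$. We shall see that $h_2\ne h_3$. Define
$$
M=\frac jk,\quad X=\frac{\Pi}{k^2\tau_3},\quad G=\Pi\,\frac{\tau_2-\tau_3}{h_2-h_3},\quad \mu=\frac{(1-M^2)(\tau_0-\tau_1)(\tau_1-\tau_3)}{2(1+X)\tau_3^2}. \tag{3}
$$

**Theorem 1 (arbitrary amplitude).** *Four compatible states are the thermodynamic states of a Mach stem if and only if*
$$
K:=X+G-1+(2-G)\mu\ \ge\ 0\qquad\text{and}\qquad G<1+M. \tag{4}
$$
*The Mach stem is then unique, and its velocities and angles depend smoothly on the states. Moreover, $t=0$ if and only if $K=0$.*

When states 2 and 3 tend to state 1, $(M,X,G,\mu)$ tends to $(M_1,X_1,G_1,0)$. For these values (4) is exactly (W).

The uniqueness is for prescribed thermodynamic states. It makes no assertion about the number of intersections of two shock polars at a prescribed upstream speed.

**Theorem 2 (sharp bifurcation theorem).** *For a planar shock $\underline U$, the following are equivalent.*

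*(a) There are Mach stems arbitrarily near $\underline U$.*

*(b) There is a family, smooth in $\varepsilon=\pi-\Theta\in[0,\varepsilon_0]$, which consists of Mach stems with $t>0$ for $\varepsilon>0$ and reduces to $\underline U$ at $\varepsilon=0$. Its limiting angles satisfy $\Phi(0)\in(\pi,3\pi/2)$ and $\Psi(0)\in(\Phi(0),2\pi)$.*

*(c) Condition (W) holds, the limit case included, and $\bar u=-V_\star$.*

*When these hold, all Mach stems near $\underline U$ are parametrized, smoothly and one-to-one, by their incident shock pair $\omega$ and by $D$. The pair $\omega$ ranges near the reference pair in a three-dimensional manifold, and $D>0$ is small. In the strict case there is no further constraint. In the limit case the only further constraint is $K(\omega,D)\ge0$, and $dK,dD$ are linearly independent.*

For the last theorem, let $g_p,g_s$ be the derivatives of $g$ at state 1 in the coordinates $(p,s)$, and set
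$$
s'=\frac{(1-M_1^2)(\tau_0-\tau_1)}{(2-G_1)T_1},
$$
$$
\Lambda=1+\Gamma_1+X_1(1-\mathcal G_1)+\frac{\nu-X_1}{2}+B_1P\Big(g_p+\frac{s'}2g_s\Big). \tag{5}
$$

**Theorem 3 (varying one velocity component).** *Assume (c).*

*(i) Consider the Mach stems near $\underline U$ with $(\tau_0,v_0,s_0)$ unchanged. In the strict case they form exactly one family as in (b). In the limit case they form exactly one such family if $\Lambda>0$, and there are none if $\Lambda<0$. Both signs occur.*

*(ii) In the strict case, consider the Mach stems near $\underline U$ with $(\tau_0,u_0,s_0)$ unchanged. They form exactly one family as in (b) if $dV_\star/dp_1\neq0$ along the Hugoniot curve of state 0. However, there are a gas and a shock satisfying (W) strictly for which there are none.*

*(iii) For the gas $e=\exp(s)/\tau-\ln\tau$ and every shock satisfying (W), the family in (i) exists and continues smoothly to every stem pressure $p_2\in(p_1,\infty)$.*

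*All the examples satisfy (H) on $(0,\infty)\times\mathbb R$ and have strictly convex energy.*

## 2. Proof of Theorem 1

We reduce the jump conditions to one scalar equation in $t$ and show that this equation is strictly monotone.

Set
$$
a=j(\tau_0-\tau_1)=P/j,\qquad d=k(\tau_1-\tau_3)=D/k,\qquad E=2(h_2-h_3),
$$
$$
Y_0=D(\tau_0-\tau_1)-P(\tau_1-\tau_3)=D(\tau_0-\tau_1)(1-M^2)=ad\,(M^{-1}-M)>0 .
$$
The three Hugoniot relations give
$$
E=\Pi(\tau_0+\tau_2)-P(\tau_0+\tau_1)-D(\tau_1+\tau_3)=Y_0+\Pi(\tau_2-\tau_3). \tag{6}
$$
If $h_2=h_3$, then states 2 and 3 coincide, contradicting (6). Thus $G$ is well defined, and (6) reads
$$
(2-G)E=2Y_0. \tag{7}
$$

Identify $\mathbb R^2$ with $\mathbb C$, keeping the dot for the real scalar product. A Mach stem with the given states is precisely a solution of
$$
\mathbf u_n=-(V+ij\tau_n)\quad(n=0,1),\qquad \mathbf u_n=\mathrm e^{i\Psi}(t-ik\tau_n)\quad(n=1,3), \tag{8}
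$$
$$
\mathbf u_n=\mathrm e^{i\Theta}(\sigma+il\tau_n)\quad(n=0,2), \tag{9}
$$
with $V,\sigma\in\mathbb R$, $t\ge0$, $\mathbf u_2,\mathbf u_3\in(0,\infty)\mathrm e^{i\Phi}$, and $0<\Theta<\Phi<\Psi<2\pi$.

**Step 1. The incident and reflected shocks.** Comparing the two expressions for $|\mathbf u_1|^2$ gives
$$
V^2=t^2+(k^2-j^2)\tau_1^2>t^2. \tag{10}
$$
Suppose $V<0$. Then
$$
|\mathbf u_1|^2\mathrm e^{i\Psi}=(|V|-ij\tau_1)(t+ik\tau_1)
$$
has positive real and imaginary parts, so $0<\Theta<\Psi<\pi/2$. It follows that
$$
\operatorname{Im}(\mathbf u_0\mathrm e^{-i\Theta})=-|V|\sin\Theta-j\tau_0\cos\Theta<0,
$$
contrary to (9). Hence $V>0$.

For any $t\geq 0$, define $V>0$ by (10), and let
$$
\alpha_n=\arg(V+ij\tau_n)\in(0,\pi/2),\qquad \gamma_n=\arg(t+ik\tau_n)\in(0,\pi/2].
$$
Then (8) holds exactly when $\Psi=\pi+\alpha_1+\gamma_1$. Thus $t$ determines $\mathbf u_0,\mathbf u_1,\mathbf u_3$ and $\Psi\in(\pi,2\pi)$. Put
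$$
y(t)=\cos(\alpha_1+\gamma_1)=\frac{Vt-jk\tau_1^2}{t^2+k^2\tau_1^2}.
$$
Since $\alpha_1'\le0$ and $\gamma_1'<0$, we have $y'>0$ on $[0,\infty)$. Also $y(0)=-M$ and $y(\infty)=1$. Define the positive functions
$$
Q=|\mathbf u_3|^2=t^2+k^2\tau_3^2,\qquad Y=ad\,(M^{-1}+y),\qquad Z=\tau_3\Pi+Y-Y_0 .
$$
Note that $Y(0)=Y_0$ and $Z'=Y'>0$.

From (8) we obtain
$$
\mathbf u_n\cdot(\mathbf u_0-\mathbf u_1)=\tau_nP\quad(n=0,1),\qquad \mathbf u_n\cdot(\mathbf u_1-\mathbf u_3)=\tau_nD\quad(n=1,3),
$$
and $(\mathbf u_0-\mathbf u_1)\cdot(\mathbf u_1-\mathbf u_3)=-ady$. Since $ad/M=D(\tau_0-\tau_1)$ and $adM=P(\tau_1-\tau_3)$, it follows that
$$
\begin{aligned}
\mathbf u_0\cdot(\mathbf u_0-\mathbf u_3)&=\tau_0P+\tau_1D-ady=\tau_0\Pi-Y,\\
\mathbf u_3\cdot(\mathbf u_0-\mathbf u_3)&=\tau_1P+\tau_3D+ady=Z .
\end{aligned} \tag{11}
$$
In particular, $\mathbf u_0\cdot\mathbf u_3=Q+Z$.

**Step 2. The stem and the contact.** Relation (9) holds for some real $\sigma,\Theta$ if and only if
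$$
\mathbf u_0\cdot(\mathbf u_0-\mathbf u_2)=\tau_0\Pi,\qquad |\mathbf u_0|^2-|\mathbf u_2|^2=\Pi(\tau_0+\tau_2). \tag{12}
$$
Necessity is immediate. Conversely, (12) implies $|\mathbf u_0-\mathbf u_2|=l(\tau_0-\tau_2)$. Define $\mathrm e^{i\Theta}$ by
$$
\mathbf u_0-\mathbf u_2=il(\tau_0-\tau_2)\mathrm e^{i\Theta},
$$
which is the only possible choice. The first equation in (12) says that the component of $\mathbf u_0$ along $i\mathrm e^{i\Theta}$ is $l\tau_0$. This gives (9).

The contact condition is $\mathbf u_2=(1-m)\mathbf u_3$ with $m<1$. By (11), the first equation in (12) becomes
$$
m=m(t):=\frac{Y}{Q+Z}>0 .
$$
(This recovers the known sign of the slip; see [E].) Since $|\mathbf u_0|^2-|\mathbf u_3|^2=2(h_3-h_0)$, the second equation becomes $|\mathbf u_3|^2-|\mathbf u_2|^2=E$. We are left with
$$
f(t):=Q\,m\,(2-m)=E,\qquad t\ge0,\qquad m(t)<1. \tag{13}
$$

**Step 3. The rays are automatically in the right order.** Take a solution of (13), and let $\beta_n=\arg(\sigma+il\tau_n)\in(0,\pi)$. Choose the determinations
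$$
\Theta=\pi+\alpha_0-\beta_0>0,\qquad \Phi=\Psi-\gamma_3<\Psi .
$$
The vectors $\mathbf u_2$ and $\mathbf u_3$ have the same direction, so
$$
\Theta+\beta_2-\Phi=(\alpha_0-\alpha_1)-(\beta_0-\beta_2)-(\gamma_1-\gamma_3)
$$
is a multiple of $2\pi$. Each bracket is the difference of the arguments of two numbers in one closed quadrant. The total therefore has modulus at most $3\pi/2$, and so it vanishes. Hence $0<\Theta<\Phi<\Psi<2\pi$.

Mach stems with the given states are thus in bijection with solutions of (13).

**Step 4. Monotonicity.** We have
$$
m'=\frac{(1-m)Y'-2tm}{Q+Z}.
$$
Therefore, whenever $t\ge0$ and $m<1$,
$$
f'=2tm\left(m+\frac{2(1-m)Z}{Q+Z}\right)+\frac{2(1-m)^2\,Q\,Y'}{Q+Z}>0. \tag{14}
$$
At $t=0$ we have $Z=XQ$ and $m=2\mu$. As $t\to\infty$, we have $m\to0$ and $Qm\to Y_0/(1-M)$. Consequently
$$
f(0)=\frac{2Y_0(1-\mu)}{1+X},\qquad f(\infty)=\frac{2Y_0}{1-M}. \tag{15}
$$
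By (6), $Y-Z=E-\tau_2\Pi$. So the constraint $m<1$ is equivalent to $Q(t)>E-\tau_2\Pi$. There are two cases.

- If $m(0)<1$, the constraint holds on $[0,\infty)$. The function $f$ maps this interval bijectively onto $[f(0),f(\infty))$, and $f(0)>0$.
- If $m(0)\ge1$, the constraint holds on $(t_0,\infty)$, where $t_0\ge0$ and $Q(t_0)=E-\tau_2\Pi$. The function $f$ maps this interval bijectively onto $(Q(t_0),f(\infty))$. In this case $f(0)\le Q(0)\le Q(t_0)<E$ holds automatically.

In both cases, (13) is solvable exactly when
$$
0<E<f(\infty)\qquad\text{and}\qquad f(0)\le E .
$$
The solution is unique, and it is $t=0$ exactly when $f(0)=E$.

By (7) and (15), the first condition is equivalent to $G<1+M$. Given this, the second is equivalent to $(2-G)(1-\mu)\le1+X$, which is $K\ge0$; the cases of equality correspond. Smooth dependence follows from (14) and the implicit function theorem. ∎

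**Remark (continuation).** Along a continuous path of compatible states, a Mach stem can be lost only through $t\to0$ or $V\to\infty$. Indeed, suppose $t$ has a finite limit along a convergent sequence of states on the path. The limit satisfies $f=E$ and $m\le1$. Equality $m=1$ would give $f=Q=E-\tau_2\Pi$, which is impossible. So the limit solves (13). If the limiting $t$ is positive, both inequalities in (4) are strict, and the branch continues.

**Remark (weak shocks).** If all four states tend to one state, then $K\to-1$. Thus (4) also contains the classical nonexistence of weak causal triple points, the von Neumann paradox.

## 3. Proof of Theorem 2

### 3.1. The equation at zero amplitude

By (7), the equation $f=E$ can be written
$$
(2-G)F(t)=1,\qquad F(t)=\frac{Q}{Q+Z}\,\frac{1+My}{1-M^2}\Big(1-\frac m2\Big). \tag{16}
$$
Here $F$ is a smooth function of $(t,\tau_0,\tau_1,\tau_3,j,k)$, including across $t=0$ and $\tau_3=\tau_1$.

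When $\tau_3=\tau_1$ and $k=c_1/\tau_1$, we have
$$
m=0,\qquad Q+Z=V^2+v_0v_1,\qquad Q(1+My)=V^2+M_1Vt .
$$
So $F$ reduces to
$$
F_0(t)=\frac{1+M_1t/V}{(1-M_1^2)(1+v_0v_1/V^2)},\qquad V^2=t^2+c_1^2-v_1^2. \tag{17}
$$
Since $(t/V)'>0$ and $V'\ge0$, we have $F_0'>0$ on all of $[0,\infty)$. Moreover,
$$
F_0(0)=\frac1{1+X_1},\qquad F_0(\infty)=\frac1{1-M_1}.
$$
Hence $(2-G_1)F_0=1$ has a root $t_\star\ge0$ exactly when $1-M_1<2-G_1\le1+X_1$, that is, when (W) holds. The root is unique and simple. It is zero exactly in the limit case.

The corresponding value of $V$ is $V_\star$. This is clear in the limit case. Otherwise, with $\kappa=2-G_1>0$, the equation reads
$$
(\kappa-1+M_1^2)V^2-v_1^2(1-M_1^2)\frac{\tau_0}{\tau_1}=-\kappa M_1Vt_\star .
$$
Thus $V^2>c_1^2-v_1^2$, the left side is negative, and its square equals $\kappa^2V^2\big(M_1^2V^2-v_1^2(1-M_1^2)\big)$. These are the three conditions that characterize $V_\star$ in [CW, Section 2].

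### 3.2. Necessity

Clearly (b) implies (a). Assume (a), and take a sequence of Mach stems converging to $\underline U$.

The Lax inequalities for $1\to3$ force $k\to c_1/\tau_1$. The quotient $G/\Pi$ is an average of $g$ over the isobaric arc from state 3 to state 2, so $G\to G_1$. By (8) and (10), $V\to-\bar u$ and $t$ has a finite nonnegative limit. Passing to the limit in (16) and using §3.1 proves (c).

### 3.3. Classification and sufficiency

Assume (c), and let $\underline\omega$ be the reference pair. In the coordinates $(p,s)$, the Hugoniot function $2(h_1-h_0)-P(\tau_0+\tau_1)$ has derivatives
$$
-T_0(2+Pg_0)<0,\qquad T_1(2-G_1)>0
$$
with respect to $s_0$ and $s_1$. Thus the nearby shock pairs $\omega$ form a three-dimensional manifold. Both $(p_0,p_1,s_1)$ and $(p_0,s_0,p_1)$ are coordinates on it.

By the same computation, for small $|D|$ the Hugoniot relations for $0\to2$ and $1\to3$ determine unique states 2 and 3 near state 1 with pressure $p_1+D$. These states are smooth in $(\omega,D)$ and equal state 1 at $D=0$.

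The entropy jump of a weak shock is of third order [CF], so $s_3-s_1=O(D^3)$. Taylor expansion along the isentrope shows that $k^2=D/(\tau_1-\tau_3)$ is smooth through $D=0$, and gives
$$
\begin{aligned}
\tau_3&=\tau_1\big(1-D/B_1+O(D^2)\big),\\
k^2&=(c_1/\tau_1)^2\big(1+\mathcal G_1D/B_1+O(D^2)\big),\\
(c_3/\tau_3)^2&=(c_1/\tau_1)^2\big(1+2\mathcal G_1D/B_1+O(D^2)\big).
\end{aligned} \tag{18}
$$
Since $\mathcal G_1>0$, $1\to3$ is a shock pair for small $D>0$. So is $0\to2$, by continuity. The nearby compatible states are therefore parametrized by $(\omega,D)$ with $D>0$.

Regarding $g$ as a function of $(p,h)$, we have
$$
G=\Pi\int_0^1 g\big(p_2,\,h_3+x(h_2-h_3)\big)\,dx. \tag{19}
$$
Hence $G$ and $K$ are smooth through $D=0$. Because $F_0'(t_\star)>0$, equation (16) has a smooth solution $t(\omega,D)$ near $t_\star$, even when $t_\star=0$.

This solution has the sign of $K$. In the strict case both are positive. In the limit case this follows from $F'>0$ near $0$ and
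$$
K=(1+X)\big(1-(2-G)F(0)\big).
$$
Also $G<1+M$ and $m<1$ near the reference point. Theorem 1 now shows that $(\omega,D)$, with $D>0$, carries a Mach stem exactly when $K\ge0$, and that this Mach stem is given by $t(\omega,D)$.

The formulas of Section 2 make all velocities and angles smooth up to $D=0$. At $(\underline\omega,0)$ they give the shock $\underline U$, with
$$
\Theta=\pi,\qquad \Phi=\pi+\alpha_1\in(\pi,3\pi/2),\qquad \Psi=\Phi+\gamma_1\in(\Phi,2\pi).
$$

We next show that $\varepsilon$ can replace $D$ as a parameter. Equation (6) gives
$$
(\tau_0-\tau_1)(\tau_0-\tau_2)(l^2-j^2)=E-D(\tau_2-\tau_3).
$$
By (7), $\partial_DE=2T_1s'$ at $D=0$, with $s'$ as in §1.3. Hence, at $D=0$,
$$
\partial_Ds_2=s'>0,\qquad \partial_D(l^2)=\frac{2(1-M_1^2)}{(2-G_1)(\tau_0-\tau_1)}>0. \tag{20}
$$
These are also the derivatives $ds_1/dp_1$ and $d(j^2)/dp_1$ along the Hugoniot curve of state 0. From (8) and (9),
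$$
l\tau_0=V\sin\varepsilon+j\tau_0\cos\varepsilon .
$$
Therefore $\varepsilon(\omega,0)=0$, and $\partial_D\varepsilon=\tau_0\,\partial_Dl/V>0$ at $D=0$. Every smooth curve $D\mapsto(\omega(D),D)$ starting at $(\underline\omega,0)$ can thus be reparametrized smoothly by $\varepsilon$.

In the strict case $K(\underline\omega,0)>0$, and the curve $\omega=\underline\omega$ proves (b).

In the limit case, use the coordinates $(p_0,p_1,s_1)$. Since
$$
K(\omega,0)=\frac{(1+\Gamma_1)(p_1-p_0)}{B_1}-1,
$$
we have $\partial_{p_0}K<0$. In particular, $dK$ and $dD$ are independent. Keep the thermodynamic state 1 fixed and take $p_0=\underline p_0-CD$, with $C$ large. Then $K>0$, and hence $t>0$, for small $D>0$. This proves (b) in the limit case. ∎

## 4. Proof of Theorem 3

### 4.1. The general statements

By (20), fixing $(\tau_0,v_0,s_0)$ locally fixes $\omega=\underline\omega$. The strict case of (i) therefore follows from Theorem 2.

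In the limit case, $K(\underline\omega,0)=0$ and $2-G_1=1+X_1$. From (3) and (18)–(20) we find, at $D=0$,
$$
B_1\partial_DX=1+X_1(1-\mathcal G_1),\qquad B_1\partial_D\big((2-G)\mu\big)=\frac{\nu-X_1}{2},
$$
$$
\partial_DG=g_1+P\Big(g_p+\frac{s'}2g_s\Big). \tag{21}
$$
Formula (21) also holds in the strict case. Adding the three contributions gives
$$
K(\underline\omega,D)=\Lambda D/B_1+O(D^2),
$$
which proves the alternative in (i).

For (ii), fix the thermodynamic state 0 and write
$$
W(p_1,D)=V^2=t^2+(k^2-j^2)\tau_1^2. \tag{22}
$$
Keeping $u_0$ fixed means solving $W(p_1,D)=W(\underline p_1,0)$. If $dV_\star/dp_1\ne0$, the implicit function theorem gives a unique smooth solution $p_1(D)$. This proves the first assertion of (ii).

### 4.2. A model gas, and the proof of (iii)

Let $e=\exp(s)/\tau-\ln\tau$. Then
$$
T=\frac{\exp(s)}{\tau},\quad p\tau=T+1,\quad c^2=2T+1,\quad \Gamma=1,
$$
$$
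B=2p-\frac1\tau>p,\qquad \mathcal G=\frac32-\frac1{2c^2}>1 .
$$
Condition (H) holds. The Hessian of $e$ has determinant $T(T+1)/\tau^2$, so it is positive definite.

With $R=\tau_a/\tau_b$, the Hugoniot relation is
$$
(3-R)T_b=(3-R^{-1})T_a+R-R^{-1}-2\ln R .
$$
The right side is positive and increasing for $R\geq 1$. So $R\mapsto p_b$ is an increasing diffeomorphism from $(1,3)$ onto $(p_a,\infty)$.

These jumps satisfy the Lax inequalities, by the following classical argument. The segment $p=p_a+J^2(\tau_a-\tau)$ joining the two states lies in the convex state space $\{\tau>0,\ p\tau>1\}$. On it, the function
$$
H=e-e_a+\tfrac12(p+p_a)(\tau-\tau_a)
$$
vanishes at both ends, and $H'=B-J^2\tau$. At any zero of $H'$ we have $J^2>\tau^{-2}$, so $H''=\tau^{-2}-3J^2<0$. Thus $H'$ has exactly one zero on the closed segment, and this zero is interior by Rolle's theorem. Hence $H'(\tau_b)>0>H'(\tau_a)$, as required.

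For a shock $0\to1$ with compression ratio $R$,
$$
X_1=\frac{T_1+1-(T_0+1)/R}{2T_1+1}<1 .
$$
Thus (W) is equivalent to $X_1\ge1/2$, that is, to $R\ge2(T_0+1)$.

Take such a shock and any $p_2>p_1$. There are unique compatible states 2 and 3, and they are smooth in $p_2$. The shock $0\to2$ has a larger compression ratio than $0\to1$, so $\Pi/B_2>1/2$.

On the isobaric arc from state 3 to state 2 we have $g=1/B<1/p_2$, so $G<1$. By (7), $h_2>h_3$. Hence $\tau_2>\tau_3$, and $B\le B_2$ on the arc. Using also the Lax inequality $k^2\tau_3<B_3$, we get
$$
G\ge\Pi/B_2,\qquad X>\Pi/B_3\ge\Pi/B_2 .
$$
Thus $X+G>1$, and both inequalities in (4) are strict. Theorem 1 proves (iii).

We record some values for the limit case $T_0=1/4$, $R=5/2$:
$$
X_1=G_1=\tfrac12,\qquad \nu=\tfrac32,\qquad M_1^2=\tfrac13,\qquad s'=\frac{2\tau_1}{3T_1}. \tag{23}
$$
By (1), $B_p=2-c^{-2}$ and $B_s=T/(c^2\tau)$ in the coordinates $(p,s)$. Substitution in (5) gives
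$$
\Lambda=\frac54+\frac7{12c_1^2}>0 .
$$

### 4.3. Modifying the gas

**Lemma.** *Fix a shock pair of the model gas and real numbers $A,A'$. Put*
$$
\varphi(s)=\tfrac12A(s-s_1)^2+\tfrac16A'(s-s_1)^3 .
$$
*There is a strictly convex energy $\tilde e$, satisfying (H) on $(0,\infty)\times\mathbb R$, which equals $e$ near state 0 and equals $e-(\tau-\tau_1)\varphi(s)$ near state 1.*

*Proof.* Let $\zeta$ be a smooth compactly supported function equal to $1$ near $0$. Set
$$
\tilde e=e-\chi(\tau)\varphi_\eta(s),\qquad \chi=(\tau-\tau_1)\,\zeta\Big(\frac{\tau-\tau_1}{\delta}\Big),\qquad \varphi_\eta=\varphi\,\zeta\Big(\frac{s-s_1}{\eta}\Big).
$$
For $\eta\le1$ we have $|\varphi_\eta|+|\varphi_\eta'|\le C\eta$ and $|\varphi_\eta''|\le C$. The change in $e_{ss}$ is therefore $O(\delta)$, uniformly in $\eta$. For fixed $\delta$, the changes in all the derivatives occurring in (H) are $O(\eta)$. The perturbation is supported in a small compact neighborhood of state 1. Choosing first $\delta$ and then $\eta$ small preserves (H) and the positivity of the Hessian. ∎

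Near state 1, as functions of $(\tau,s)$,
$$
\tilde p=p+\varphi,\qquad \tilde c=c,\qquad \tilde{\mathcal G}=\mathcal G,\qquad \tilde\Gamma=\frac{T+\tau\varphi'}{T-(\tau-\tau_1)\varphi'}. \tag{24}
$$
The given pair remains a shock pair, with the same $M_1,X_1,G_1,s'$ and $g_p$. The derivative $g_s$ increases by $A\tau_1/(T_1B_1)$.

Applied to the shock (23), the lemma therefore makes $\Lambda$ take any prescribed real value. This completes (i).

### 4.4. The counterexample in (ii)

We construct a gas for which
$$
\partial_{p_1}W=0,\qquad \partial_{p_1}^2W>0,\qquad \partial_DW>0 \tag{25}
$$
at $(\underline p_1,0)$, where the reference shock satisfies (W) strictly.

*Choice of the shock.* In the model gas with $T_0=1/4$, put
$$
\Xi=\big(\partial_DW-\tfrac12\partial_{p_1}W\big)\big|_{D=0}.
$$
At the shock (23) we have $t=0$. So (18) and (22) give
$$
\Xi=\mathcal G_1\tau_1-\tfrac12\big(c_1^2-j^2\tau_1^2\big)',
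$$
where primes denote $d/dp_1$ along the Hugoniot curve of state 0. By (1), (20) and (23),
$$
\tau_1'=-\frac{\tau_1}{3B_1},\qquad (j^2)'=\frac{16}{27\tau_1},\qquad (j^2\tau_1^2)'=\frac{10}{27}\tau_1>0 .
$$
Also $(c_1^2)'=(2p_1\tau_1-1)'<2\tau_1$. Hence $\Xi>(\mathcal G_1-1)\tau_1>0$.

By continuity, we may fix a shock with $R$ slightly larger than $5/2$ and $\Xi>0$. It satisfies (W) strictly, so $t_\star>0$. We apply the lemma at this shock.

*Choice of $A$.* By (1), (18), (20) and (24), the values and first $(p_1,D)$-derivatives of $\tau_1,\tau_3,j,k$ at the reference point do not depend on $A$ or $A'$. To first order, the modification therefore enters (16) only through $G$.

Compare (21) with
$$
\partial_{p_1}G=g_1+P(g_p+s'g_s).
$$
The modification adds a positive multiple of $A$ to $\partial_{p_1}G$, and half as much to $\partial_DG$. The solution $t$ of (16) has positive derivative with respect to $G$, and $t_\star>0$. So the modification adds $\lambda A$ to $\partial_{p_1}W$ and $\lambda A/2$ to $\partial_DW$, for some fixed $\lambda>0$. In particular, it leaves $\Xi$ unchanged.

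Choose $A$ so that $\partial_{p_1}W=0$. Then $\partial_DW=\Xi>0$, whatever the value of $A'$.

*Choice of $A'$.* By (16) and (17), $W(p_1,0)$ is a smooth function of the downstream quantities $(\tau_1,p_1,c_1,\Gamma_1)$. This function does not depend on the gas, and its derivative in $\Gamma_1$ is positive.

The term containing $A'$ changes $p$ and $h$ only at third order at state 1. It therefore leaves the first two derivatives of the Hugoniot curve unchanged. By (24), it leaves $c$ unchanged, and it adds
$$
\frac{A'\tau_1}{2T_1}(s-s_1)^2
$$
to $\Gamma$, up to third-order terms. Since $s'>0$, the derivative $\partial_{p_1}^2W$ is an affine function of $A'$ with positive slope. Taking $A'$ large gives (25).

For all $(p_1,D)$ near $(\underline p_1,0)$ with $D>0$, (25) implies
$$
W(p_1,D)>W(p_1,0)\ge W(\underline p_1,0).
$$
By the classification in Theorem 2, every Mach stem near $\underline U$ with the same $(\tau_0,s_0)$ has $|u_0|>V_\star$. None is obtained by changing only the normal velocity. ∎
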